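\documentclass[aps,prx,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm,amsmath,amssymb}

\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\ii}{\text{i}}
\newcommand{\e}{\text{e}}

\begin{document}

\title{Symmetry, decay and the large deviations of currents in open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current fluctuations carry much of the physics of open quantum systems out of equilibrium. A strong symmetry is known to produce twin kinks in their cumulant generating function, but at a kink this function no longer determines the probability of a fluctuation. Here we prove a large deviation principle for the currents of every finite-dimensional Lindblad dynamics and every initial state, and we find the large deviation function explicitly. It is a maximum of concave hulls, one for each chain of nested elementary invariant subspaces. Earlier results gave this function in the absence of decaying states, and only bounds in general. The formula decides whether a first-order dynamic phase transition has an affine or a non-concave coexistence regime. It also shows that non-concavity always requires a symmetry, possibly hidden among the decaying states, while a kink does not. As applications, we show that the twin transitions of a quantum thermal switch survive a one-way breaking of the symmetry up to a sharp threshold, and we solve a cascade in which interference changes the large deviation function but not the cumulant generating function.
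\end{abstract}

\maketitle

\section{Introduction}

Experiments with trapped ions, cold atoms and quantum dots can now follow the exchange of single quanta between a small system and its environment. The currents measured in this way fluctuate strongly, and their statistics reveals features of the dynamics that averages miss \cite{Landi}. For long times this statistics is summarized by two functions \cite{Touchette,Garrahan}. The large deviation function (LDF) $G(q)\le 0$ gives the exponential rate of the probability of a time-averaged current $q$. Its Legendre transform $\mu(\lambda)$, the cumulant generating function, is an eigenvalue of a deformed master equation and is much easier to obtain. For an irreducible dynamics $\mu$ is analytic and the two descriptions are equivalent \cite{JPW,CP,vHG,Bringuier}. At a first-order dynamic phase transition, however, $\mu$ has a kink and yields only the concave hull of $G$.

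Symmetry is a general source of such transitions. A strong symmetry, i.e. a unitary operator commuting with the Hamiltonian and with all jump operators, leads to multiple steady states \cite{Prosen,Zhang}. Manzano and Hurtado \cite{MH} showed that $\mu$ has a kink at the origin when these states carry different currents, and that time reversal produces a twin kink (see also \cite{MHreview,MMH}). They argued that $G$ should be non-concave rather than affine between the coexisting currents, while noting that $\mu$ cannot settle the question. In line with the freezing of single trajectories into one symmetry sector \cite{freezing}, Gu \emph{et al.} \cite{Gu} recently obtained $G$ as the maximum of the sector LDFs, assuming that the Hilbert space splits into irreducible sectors. The strongest rigorous result known to us is due to Carbone, Girotti and Melchor Hernandez \cite{CGM}. In the discrete-time setting of open quantum walks, they proved a large deviation principle of this form whenever a full-rank steady state exists. When some states decay, they obtained only upper and lower bounds. Decaying states are common, since they appear with zero-temperature baths, optical pumping and dissipative state preparation.

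The corresponding classical problem is solved. A reducible Markov chain realizes a fluctuation by sharing its time among communicating classes that it can visit in succession \cite{Dinwoodie,JiangWu,Daures}, which produces both affine and non-concave LDFs (see also \cite{Angeletti}). These arguments sum positive weights over paths in a fixed set of states. A quantum system has no such set. Equivalent decaying subspaces can be superposed, and the amplitudes of different routes through them can cancel.

In this paper we solve the quantum problem with no assumption beyond finite dimension. We identify the objects that replace communicating classes, and prove a large deviation principle with an explicit LDF, Eq.~(\ref{main}). The proof also covers discrete time, and so closes the gap left in \cite{CGM}. Its main step is an algebraic identity which prevents interference from spoiling the lower bound. We then use the formula to classify coexistence regimes, to prove the non-concavity anticipated in \cite{MH} for an arbitrary dynamics, and to establish a converse: a non-concave LDF implies a symmetry. Two applications illustrate the effects of decay and interference.

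\section{Enclosures and the thermodynamics of currents}

Consider a system with Hilbert space $\cH$ of finite dimension $D$, Hamiltonian $H$ and finitely many jump operators $L_m$. Starting from any density matrix $\rho_0$, it obeys the Lindblad equation
\be
\dot\rho=K\rho+\rho K^\dagger+\sum_m L_m\rho L_m^\dagger ,\qquad
K=-\ii H-\frac12\sum_m L_m^\dagger L_m .
\label{lindblad}
\ee
A \emph{record} $\omega$ of duration $t$ lists the times $0<t_1<\dots<t_n<t$ and the labels $m_1,\dots,m_n$ of the jumps. Its probability is $\|V_\omega\rho_0^{1/2}\|^2d\omega$, where
\be
V_\omega=\e^{K(t-t_n)}L_{m_n}\cdots \e^{K(t_2-t_1)}L_{m_1}\e^{Kt_1},
\ee
$\|\cdot\|$ is the Hilbert-Schmidt norm, and $\int d\omega$ sums over $n$ and the labels and integrates over the times \cite{Landi}. Each jump carries a weight $w_m\in\mathbb{R}^d$, and $Q(\omega)=\sum_i w_{m_i}$. This includes currents, activities and their joint statistics, with $w_m=0$ for unobserved jumps. The moment generating function is $Z_\lambda(t)=\la \e^{-\lambda\cdot Q}\ra=\Tr[\e^{t\cW_\lambda}\rho_0]$, where
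\be
\cW_\lambda X=KX+XK^\dagger+\sum_m \e^{-\lambda\cdot w_m}L_mXL_m^\dagger ,\qquad
\e^{t\cW_\lambda}X=\int d\omega\, \e^{-\lambda\cdot Q(\omega)}V_\omega XV_\omega^\dagger .
\label{tilted}
\ee
We set $\mu(\lambda)=\lim_{t\to\infty}t^{-1}\ln Z_\lambda(t)$. The current obeys a large deviation principle with LDF $G$ if
\be
\sup_{q\in\Gamma^\circ}G(q)\le\liminf_{t\to\infty}\frac1t\ln \text{P}_t\Big(\frac Qt\in\Gamma\Big)
\le\limsup_{t\to\infty}\frac1t\ln \text{P}_t\Big(\frac Qt\in\Gamma\Big)\le\sup_{q\in\overline\Gamma}G(q)
\label{ldp}
\ee
for every Borel set $\Gamma$, with interior $\Gamma^\circ$ and closure $\overline\Gamma$. The signs are those of \cite{MH}. What is called a non-convex regime there is a failure of concavity of $G$.

An \emph{enclosure} is a subspace invariant under $K$ and all the $L_m$, so that no trajectory can leave it \cite{BN}. Sums of enclosures are enclosures. We write $E_0$ for the smallest enclosure containing the support of $\rho_0$. The minimal enclosures support the extremal steady states, but they say nothing about decaying states, so we need a larger family. Given an enclosure $E$, let $E^-$ be the sum of all enclosures strictly contained in it. We call $E\neq0$ \emph{elementary} if $E^-\neq E$. In a classical chain, the analogous sets are those reachable from a single communicating class.

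For an elementary $E$, let $P$ be the orthogonal projector on $E\ominus E^-$. The compressed operators $PKP$ and $PL_mP$ describe the evolution before the system drops into $E^-$. They have no nontrivial common invariant subspace in $E\ominus E^-$, because no enclosure lies strictly between $E^-$ and $E$. Two elementary enclosures belong to the same \emph{sector} $\alpha$ if their compressed operators are related by a single similarity transformation. There may be a continuum of elementary enclosures, but there are at most $D$ sectors. Inserting the compressed operators in Eq.~(\ref{tilted}) gives a generator $\cW^\alpha_\lambda$. The largest real part of its eigenvalues, $\mu_\alpha(\lambda)$, is convex and analytic (both facts are shown in Appendix~\ref{appA}), and we define
\be
G_\alpha(q)=\inf_\lambda\,[\mu_\alpha(\lambda)+\lambda\cdot q].
\ee

We call a sequence of sectors $\ba=(\alpha_1,\dots,\alpha_k)$ a \emph{chain} if there are elementary enclosures $E_i$, of sector $\alpha_i$, such that
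\be
E_0\supseteq E_1\supseteq\dots\supseteq E_k .
\label{chain}
\ee
Any subsequence of a chain is a chain. A sector is \emph{accessible} if it occurs in some chain. To each chain we attach $\mu_\ba=\max_i\mu_{\alpha_i}$ and the concave hull
\be
G_\ba(q)=\inf_\lambda\,[\mu_\ba(\lambda)+\lambda\cdot q]
=\max\Big\{\sum_i s_iG_{\alpha_i}(q_i):\ s_i\ge0,\ \sum_is_i=1,\ \sum_is_iq_i=q\Big\},
\label{hull}
\ee
where terms with $s_i=0$ are omitted. The second equality, including the existence of a maximizer, is the duality formula for a maximum of finitely many finite convex functions \cite{Rockafellar}. We can now state our main result.

\medskip
\noindent\textbf{Theorem.} \emph{For every dynamics (\ref{lindblad}), every initial state and every choice of weights, the large deviation principle (\ref{ldp}) holds, with}
\be
G(q)=\max_{\text{chains }\ba}G_\ba(q),\qquad\qquad
\mu(\lambda)=\max_{\alpha\text{ accessible}}\mu_\alpha(\lambda).
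\label{main}
\ee
\emph{The same holds in discrete time, for repeated measurements with Kraus operators $L_m$.}
\medskip

The proof is given in Appendix~\ref{appB}. The expression for $\mu$ is familiar for block-triangular matrix products \cite{FengKaenmaki}, and the new content is the expression for $G$. It has a simple reading. The system picks a chain, spends a fraction $s_i$ of the time in sector $\alpha_i$, and carries a current $q_i$ while it is there.

Evaluating Eq.~(\ref{main}) is a finite problem. For an enclosure $E$, let $T_\alpha E$ be the sum of the elementary enclosures of sector $\alpha$ contained in $E$. Appendix~\ref{appA} expresses $T_\alpha$ by linear algebra and shows that
\be
(\alpha_1,\dots,\alpha_k)\text{ is a chain}\iff T_{\alpha_k}\cdots T_{\alpha_1}E_0\neq0 .
\label{test}
\ee
For fixed $q_i$, the maximum in Eq.~(\ref{hull}) is a linear program with $d+1$ equality constraints, so at most $d+1$ sectors are needed. For a single current it is therefore enough to test pairs of sectors.

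We now turn to dynamic phase transitions. Call an accessible sector \emph{dominant} at $\lambda$ if $\mu_\alpha(\lambda)=\mu(\lambda)$, and let $q_\alpha(\lambda)=-\nabla\mu_\alpha(\lambda)$. A kink appears when the dominant sectors do not all have the same $q_\alpha(\lambda)$. For any chain,
\[
G_\ba(q)\le\mu_\ba(\lambda)+\lambda\cdot q\le\mu(\lambda)+\lambda\cdot q .
\]
The second inequality is an equality when the chain contains a dominant sector. The first is an equality when $-q$ is a subgradient of $\mu_\ba$ at $\lambda$, i.e. a convex combination of the gradients of those $\mu_{\alpha_i}$ which attain the maximum. This proves the following criterion.

\medskip
\noindent\textbf{Corollary 1.} \emph{The bound $G(q)\le\mu(\lambda)+\lambda\cdot q$ is attained if and only if $q$ is a convex combination of the currents $q_\alpha(\lambda)$ of dominant sectors lying on one chain. In particular, let $d=1$ and let exactly two sectors be dominant at a kink. If some chain contains both, $G$ is affine between their currents. Otherwise $G$ lies strictly below its chord on the whole open interval.}
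\medskip

At $\lambda=0$ the affine case never occurs. We show in Appendix~\ref{appC} that $\mu_\alpha(0)\le0$, with equality exactly when the enclosures of sector $\alpha$ are minimal. A nested family (\ref{chain}) contains at most one minimal enclosure, so Corollary~1 gives:

\medskip
\noindent\textbf{Corollary 2.} \emph{$G$ vanishes exactly at the finitely many steady currents $\la q_\alpha\ra=q_\alpha(0)$ of the minimal enclosures in $E_0$. Hence a kink of $\mu$ at $\lambda=0$ always implies a non-concave $G$.}
\medskip

This excludes the flat LDF left open in \cite{MH}, whether or not there are decaying states. The zeros of $G$ correspond to the centers of the Gaussian mixture found in \cite{CGM}. Suppose in addition that every accessible sector has the Gallavotti-Cohen symmetry $\mu_\alpha(\lambda)=\mu_\alpha(\epsilon-\lambda)$. The substitution $\lambda\to\epsilon-\lambda$ in Eq.~(\ref{hull}) then gives $G(q)=G(-q)+\epsilon\cdot q$ for the LDF itself, and not just for its hull. The twin transition at $\lambda=\epsilon$ is thus non-concave as well.

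The known formula is recovered when each jump has a reverse, in the sense that the span of the $L_m$ is closed under adjoints. The orthogonal complement of an enclosure is then an enclosure. Elementary enclosures are therefore minimal, each chain contains a single sector, and $G=\max_\alpha G_\alpha$ over accessible sectors, as in \cite{CGM,Gu}. In this case a kink requires a proper enclosure, and its orthogonal projector $P$ gives a strong symmetry $1-2P$. With one-way jumps, kinks can occur without any symmetry, as we will see below. The link between symmetry and non-concavity nevertheless survives in the following form, proved in Appendix~\ref{appC}.

\medskip
\noindent\textbf{Corollary 3.} \emph{If $G$ is not concave, there are enclosures $E'\subset E\subseteq E_0$ and an operator $S\neq\pm1$ on $E\ominus E'$, with $S^2=1$, which commutes with the compressions of $K$ and of all the $L_m$ to $E\ominus E'$. The two eigenspaces of $S$ have no sector in common.}
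\medskip

This \emph{hidden symmetry} need not be unitary, and it may act on decaying states only. It is then invisible in the steady states.

\section{Application to qubit networks and cascades}

We first consider the network of \cite{MH}, with an even number $N\ge4$ of qubits. Qubits $1$ and $N$ are terminals, coupled to baths by $L_1=\sqrt{a_1}\sigma_1^+$, $L_2=\sqrt{b_1}\sigma_1^-$, $L_3=\sqrt{a_N}\sigma_N^+$ and $L_4=\sqrt{b_N}\sigma_N^-$, with positive rates. We count $w_1=1=-w_2$ and $w_3=w_4=0$, and take $\epsilon=\ln[a_1b_N/(a_Nb_1)]>0$. With $\Delta_\pm=\sum_{i=2}^{N-1}\sigma_i^\pm$, the Hamiltonian is
\be
H=h\hat n+J(\Delta_+\Delta_--\hat n_{\text b})
+\big[J(\sigma_1^++\sigma_N^+)\Delta_-+J'\sigma_1^+\sigma_N^-+\text{h.c.}\big],
\label{ham}
\ee
where $\hat n$ and $\hat n_{\text b}$ count all excitations and bulk excitations, and $J\ne0$. The fully connected network has $J'=J$, and the thermal switch has $J'=0$.

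The sectors are labeled by the bulk spin $j=0,\dots,N/2-1$, and $G=\max_jG_j$ over the spins present in $\rho_0$. Appendix~\ref{appD} shows that $\mu_j(\lambda)=\mu_j(\epsilon-\lambda)$, and that $\mu_j$ is strictly convex for $j>0$. Since $\mu_j(0)=0$, every such sector has $\la q_j\ra>0$. In the switch, the sector $j=0$ leaves qubit 1 uncoupled. Its jumps alternate, so $|Q|\le1$ and $\mu_0\equiv0$. Thus, if $\rho_0$ contains $j=0$ and some $j>0$, the switch has twin kinks at $\lambda=0,\epsilon$ for all parameter values, and both are non-concave.

Local dephasing removes these transitions \cite{MH}. A one-way breaking of the symmetry acts very differently. Take the switch with $N=4$ and add an unobserved jump $L_5=\sqrt\gamma\,\ket{00}\bra{s}$, which empties the bulk singlet $\ket s$. The only nonzero enclosures are now the triplet subspace and $\cH$ (Appendix~\ref{appD}). There is no strong symmetry and the steady state is unique. Both enclosures are elementary, and they form a chain with sector functions $-\gamma$ and $\mu_1(\lambda)$. If $\rho_0$ has a singlet component, then
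\be
\mu(\lambda)=\max\{\mu_1(\lambda),-\gamma\}.
\ee
Let $\gamma_c=-\mu_1(\epsilon/2)>0$. For $0<\gamma<\gamma_c$, the equation $\mu_1(\lambda)=-\gamma$ has two roots, $\lambda_\gamma\in(0,\epsilon/2)$ and $\epsilon-\lambda_\gamma$, and both are kinks. With $q_\gamma=-\mu_1'(\lambda_\gamma)$, the theorem gives
\be
G(q)=\begin{cases}
-\gamma+\lambda_\gamma q, & 0\le q\le q_\gamma,\\
-\gamma+(\epsilon-\lambda_\gamma)q, & -q_\gamma\le q\le0,\\
G_1(q), & |q|\ge q_\gamma .
\end{cases}
\label{leak}
\ee
The twin transitions therefore survive, but an arbitrarily weak leak turns their coexistence regimes from non-concave to affine. As $\gamma$ grows the kinks approach each other, and they annihilate at $\gamma=\gamma_c$. Beyond this threshold $G=G_1$. Note that $\gamma_c=-G_1(0)$, so the threshold is reached when remaining in the blocked state is as costly as stalling the current in the conducting one.

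Our second example shows that chains depend on phases. Take five levels $\ket A$, $\ket{B_1}$, $\ket{B_2}$, $\ket C$, $\ket g$, with $H=0$ and a maximally mixed initial state. Define $\ket{\phi}=(\ket{B_1}+\e^{\ii\phi}\ket{B_2})/\sqrt2$ and $\ket\pm=(\ket{B_1}\pm\ket{B_2})/\sqrt2$, and let
\be
L_1=\sqrt2\ket A\bra A+\ket C\bra C,\quad L_2=\sqrt3\ket\phi\bra A,\quad
L_3=\ket C\bra+,\quad L_4=\ket g\bra-,\quad L_5=\ket g\bra C .
\ee
Only $L_1$ is counted, with $w_1=1$. The unique steady state is $\ket g\bra g$. The operator $-2K$ equals $5$, $1$, $2$ and $0$ on $A$, the doublet $B$, $C$ and $g$. All operators are triangular in this order, so there are four one-dimensional sectors. With $x=\e^{-\lambda}$,
\be
\mu_A=2x-5,\qquad \mu_B=-1,\qquad\mu_C=x-2,\qquad\mu_g=0 .
\ee
For every $\phi$ we get $\mu=\max\{0,x-2,2x-5\}$. The kink at $x=3$ separates sector $C$, with current $3$, from sector $A$, with current $6$.

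Every nonzero enclosure contains $\ket g$, so $g$ can be appended to any chain, and $B$ then plays no role in the hull. The only elementary enclosure of sector $A$ is the one generated by $\ket A$. It contains $\ket C$ if and only if $\la+|\phi\ra\neq0$. The enclosure generated by $\ket C$ never contains $\ket A$. Hence, for $3\le q\le6$,
\be
G(q)=\begin{cases}1-q\ln3, & \phi\neq\pi,\\ \max\{q-2-q\ln q,\ G_{(A,g)}(q)\}, & \phi=\pi,\end{cases}
\ee
where $G_{(A,g)}(q)=-q\ln(5/2)$ for $q\le5$ and $G_{(A,g)}(q)=q-5-q\ln(q/2)$ for $q\ge5$. By Corollary~1 the second line is strictly smaller than the first for $3<q<6$.

Neither $\mu$ nor the transition rates between the five levels depend on $\phi$, so neither determines $G$. At $\phi=\pi$, both $(A,B)$ and $(B,C)$ are chains but $(A,C)$ is not, because the two routes through the doublet cancel. The G\"artner-Ellis upper bound is then not attained. Conditioning on the final steady state, as in \cite{CGM}, cannot improve that bound, since this state is unique. A hidden symmetry is $S=\ket A\bra A-\ket C\bra C$, with $E'$ spanned by $\ket-$ and $\ket g$, and $E$ by these together with $\ket A$ and $\ket C$.

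\section{Discussion}

We have obtained the current LDF of an arbitrary finite-dimensional Markovian open quantum system. Two kinds of data determine it: the leading eigenvalue of each sector, and the way elementary enclosures are nested. The cumulant generating function uses only the eigenvalues of the accessible sectors. This is why it locates first-order transitions but cannot tell what happens between the coexisting currents. Phases that can follow one another in a trajectory coexist in time and give an affine LDF. Two phases that exclude one another give a non-concave LDF, and non-concavity in turn implies a symmetry on some layer of the dynamics. The transitions of \cite{MH} are the case in which the competing phases are steady states, separated by a symmetry of the whole system.

These results also bear on the control of transport. Equation~(\ref{leak}) shows that a one-way leak shifts the twin transitions without rounding them, so they do not require an exact symmetry. The cascade shows that a relative phase can suppress a whole range of fluctuations exponentially, with no change in the steady state or in the cumulant generating function.

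Our theorem concerns counting observables and gives probabilities to exponential accuracy. It does not address subexponential prefactors, diffusive measurements, or the empirical distribution of the conditional quantum state. Finite dimension is essential to the proof, so extended systems in the thermodynamic limit need further ideas.

\appendix

\section{Algebraic structure of sectors and chains}
\label{appA}

Let $\cA$ be the complex algebra generated by $1$, $K$ and the $L_m$, without taking adjoints. It contains every $V_\omega$. Enclosures are the $\cA$-invariant subspaces, and $E_0=\cA\,\text{ran}\,\rho_0$. Products of sets always denote linear spans. Below, $c$ stands for positive constants independent of $t$ and of the record.

We use Wedderburn's structure and principal theorems \cite{CR}. They state that $\cA=\cM\oplus\cR$ as a vector space, where the radical $\cR$ is a nilpotent two-sided ideal and $\cM\ni1$ is a subalgebra isomorphic to a direct sum $\bigoplus_\alpha M_{d_\alpha}(\mathbb C)$ of full matrix algebras. The projections $\pi_\alpha:\cA\to M_{d_\alpha}(\mathbb C)$ are, up to similarity, all the irreducible representations of $\cA$. The subspaces $\cR^i\cH$ decrease strictly until they vanish, so $\cR^D=0$. Let $e_\alpha\in\cM$ be the unit of block $\alpha$. These idempotents need not be Hermitian. They are nonzero, annihilate each other and add up to $1$, so there are at most $D$ of them.

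If $E$ is elementary, $\cA$ acts irreducibly on $E/E^-\simeq E\ominus E^-$, and $K$ and $L_m$ act by their compressions. This representation is similar to exactly one $\pi_\alpha$, which identifies the sector of $E$ with a block of $\cM$. The idempotent $e_\beta$ acts on $E/E^-$ as $\delta_{\alpha\beta}$.

\subsection{The chain criterion}

We claim that, for every enclosure $E$,
\be
T_\alpha E=\cA\,e_\alpha E .
\label{T}
\ee
If $F\subseteq E$ is elementary of sector $\alpha$, then $\cA e_\alpha F$ is an enclosure inside $F$ which is not contained in $F^-$. It therefore equals $F$, and this gives $T_\alpha E\subseteq\cA e_\alpha E$. For the converse we show $e_\alpha E\subseteq T_\alpha E$ by induction on $\dim E$. If $E\neq0$ is not elementary, it is a sum of smaller enclosures. If it is elementary of sector $\alpha$, then $T_\alpha E=E$. If it is elementary of another sector, then $e_\alpha E=e_\alpha^2E\subseteq e_\alpha E^-$. In each case the claim follows.

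By Eq.~(\ref{T}), $T_\alpha$ distributes over sums of enclosures. Hence $T_{\alpha_k}\cdots T_{\alpha_1}E_0$ is the sum of the last members of all the families (\ref{chain}) with these sectors. This proves Eq.~(\ref{test}), which we may write as
\be
\ba\text{ is a chain}\iff \cA e_{\alpha_k}\cA\cdots\cA e_{\alpha_1}\cA\,\rho_0^{1/2}\neq0 .
\label{test2}
\ee

\subsection{Short records}

Choose $n_0$ such that $\cA$ is spanned by the products of $K$'s and $L_m$'s with at most $n_0$ jump operators. Call a record $\beta$ \emph{short} if it has duration $\tau\le1$ and at most $n_0$ jumps. Let $\int_{\text{sh}}d\beta$ denote the integral over short records, including the integral over $\tau\in[0,1]$.

Differentiating $V_\beta$ with respect to its waiting times, at zero, produces all the products just mentioned. The $V_\beta$ therefore span $\cA$. Since $V_\beta$ is continuous in the waiting times, $\int_{\text{sh}}d\beta\,|\ell(V_\beta)|^2$ is a positive definite form on the linear functionals $\ell$ on $\cA$. In finite dimension it dominates a multiple of $|\ell(z)|^2$, for any fixed $z\in\cA$. Taking for $\ell$ the matrix elements of $X(\cdot)Y$ and summing, we obtain
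\be
\int_{\text{sh}}d\beta\,\|XV_\beta Y\|^2\ge c_z\|XzY\|^2\qquad\text{for all matrices }X,Y,
\label{steer}
\ee
with $c_z>0$. The insertion of short connecting words is a standard tool for irreducible matrix products and decoupled measures \cite{Feng,CJPS}.

\subsection{A single sector}

This step follows the usual argument for irreducible dynamics \cite{JPW,CP,Bringuier}. We may build $\cW^\alpha_\lambda$ from $\pi_\alpha(K)$ and $\pi_\alpha(L_m)$, since a similarity does not change its spectrum. Let $\nu_t^\alpha$ be the distribution of $Q$ under the unnormalized weight $\|\pi_\alpha(V_\omega)\|^2d\omega$. Its Laplace transform is $Z^\alpha_\lambda(t)=\Tr[\e^{t\cW_\lambda^\alpha}1]$.

For large real $\zeta$, consider the resolvent $\int_0^\infty dt\,\e^{-\zeta t}\e^{t\cW^\alpha_\lambda}$. By Eq.~(\ref{tilted}) it maps every nonzero positive matrix to a positive definite one, because the $\pi_\alpha(V_\omega)$ span the full matrix algebra. The Perron-Frobenius theorem of \cite{EHK} states that the spectral radius of an irreducible positive map is a simple eigenvalue, with positive definite right and left eigenmatrices. Thus $\cW^\alpha_\lambda$ has a simple real eigenvalue $\mu_\alpha(\lambda)$ with such eigenmatrices. Pairing $\e^{t\cW^\alpha_\lambda}1$ with the left one gives
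\be
c_\lambda^{-1}\e^{t\mu_\alpha(\lambda)}\le Z^\alpha_\lambda(t)\le c_\lambda\e^{t\mu_\alpha(\lambda)},\qquad t\ge0 .
\label{PF}
\ee
The norm of the positive map $\e^{t\cW^\alpha_\lambda}$ is bounded by a multiple of $Z^\alpha_\lambda(t)$, so no eigenvalue has a larger real part. Hence $\mu_\alpha$ is continuous, and it is analytic because it is a simple eigenvalue. It is convex by H\"older's inequality and Eq.~(\ref{PF}). The G\"artner-Ellis theorem \cite{DZ} gives a large deviation principle whenever the limiting cumulant generating function is finite and differentiable everywhere. Applying it to $\nu^\alpha_t/Z_0^\alpha(t)$, we find for all $q$ and $\delta>0$
\be
\liminf_{t\to\infty}\frac1t\ln\nu^\alpha_t\big(|Q/t-q|<\delta\big)\ge G_\alpha(q).
\label{GE}
\ee

\section{Large deviation bounds for the current}
\label{appB}

\subsection{Upper bound}

Write $K=K'+K''$ and $L_m=L_m'+L_m''$, with the primed operators in $\cM$ and the doubly primed ones in $\cR$. Let $U_\omega$ be $V_\omega$ with the primed operators in place of $K$ and $L_m$. This is the component of $V_\omega$ in $\cM$, so $\|e_\alpha U_\omega\|\le c\|\pi_\alpha(V_\omega)\|$. We expand $V_\omega$ in the doubly primed operators, using the Dyson series for the exponentials. Since $\cR^D=0$, the expansion terminates:
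\be
V_\omega=\sum_{r=0}^{D-1}\int d\xi\;U_{\omega_r}R_rU_{\omega_{r-1}}\cdots R_1U_{\omega_0}.
\label{dyson}
\ee
Here $\xi$ is a time-ordered set of $r$ cuts. Each cut is either a jump of $\omega$, which is summed over and has $R_i=L_m''$, or a time in $[0,t]$, which is integrated over and has $R_i=K''$. The $\omega_i$ are the pieces of $\omega$ strictly between the cuts. If $\omega$ has $n$ jumps, the total measure of the cuts is at most $(n+t)^r$.

Multiply Eq.~(\ref{dyson}) by $\rho_0^{1/2}$ and insert $1=\sum_\alpha e_\alpha$ to the left of each $U_{\omega_i}$. By Eq.~(\ref{test2}), only the terms in which $\ba=(\alpha_0,\dots,\alpha_r)$ is a chain survive. For $t\ge1$ and $n\le t^2$, the Cauchy-Schwarz inequality gives
\be
\|V_\omega\rho_0^{1/2}\|^2\le c\,t^{2D}\sum_{\ba}\int d\xi\prod_{i=0}^r\|\pi_{\alpha_i}(V_{\omega_i})\|^2 ,
\label{CS}
\ee
where the sum runs over the finitely many chains of length $r+1\le D$. Records with $n>t^2$ can be neglected. The total jump rate is bounded, so $\la\e^n\ra\le\e^{ct}$, and their probability is at most $\e^{ct-t^2}$.

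Let $\nu_t^\ba$ be the distribution of $Q$ when $d\omega$ is weighted by the $\xi$ integral of chain $\ba$ in Eq.~(\ref{CS}), with no restriction on $n$. Specifying a record with its cuts is the same as specifying the cut times, the nature of each cut, and the pieces. The Laplace transform of $\nu^\ba_t$ therefore factorizes, and Eq.~(\ref{PF}) bounds it:
\be
\int \e^{-\lambda\cdot Q}d\nu_t^\ba=\Big(1+\sum_m\e^{-\lambda\cdot w_m}\Big)^r
\int_{t_0+\dots+t_r=t}dt_1\cdots dt_r\prod_{i=0}^rZ^{\alpha_i}_\lambda(t_i)\le c_\lambda t^r\e^{t\mu_\ba(\lambda)} .
\ee
By Chebyshev's inequality, the $\nu_t^\ba$-mass of $|Q/t-q|<\delta$ has exponential rate at most $\mu_\ba(\lambda)+\lambda\cdot q+|\lambda|\delta$, for any $\lambda$. Choosing $\lambda$ and then $\delta$ at each point, and taking a finite cover, bounds the rate of a compact set by the supremum of $G_\ba$ on it. The same inequality, with $\lambda$ equal to plus or minus the coordinate vectors, shows that the rate outside a cube tends to $-\infty$ as the cube grows. The bound thus extends to closed sets. Summing over chains proves the upper bound in (\ref{ldp}).

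\subsection{Lower bound}

The terms of Eq.~(\ref{dyson}) can cancel, so we cannot simply keep one of them. We use instead the following identity.

\medskip
\noindent\textbf{Lemma.} \emph{Let $(\alpha_1,\dots,\alpha_k)$ be a chain. There are a constant $c>0$ and a finite list of tuples $z=(z_0,\dots,z_k)$ of elements of $\cA$ such that, for all $x_1,\dots,x_k\in\cA$,}
\be
\sum_z\|z_kx_kz_{k-1}\cdots z_1x_1z_0\,\rho_0^{1/2}\|^2=c\prod_{i=1}^k\|\pi_{\alpha_i}(x_i)\|^2 .
\label{factor}
\ee

\noindent\emph{Proof.} Write $e_i=e_{\alpha_i}$ and $\cR^0=\cA$. For integers $l_i\ge0$, consider the space
\[
\cR^{l_k}e_k\cR^{l_{k-1}}\cdots\cR^{l_1}e_1\cR^{l_0}\rho_0^{1/2}.
\]
It is nonzero when all $l_i=0$, by Eq.~(\ref{test2}), and it vanishes when $\sum_il_i\ge D$. Among the exponents for which it is nonzero, choose some with the largest sum. Then choose $y_i\in\cR^{l_i}$ with $y_ke_ky_{k-1}\cdots e_1y_0\rho_0^{1/2}\neq0$, and define the multilinear map
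\[
\Phi(x_1,\dots,x_k)=y_k(e_kx_ke_k)y_{k-1}\cdots y_1(e_1x_1e_1)y_0\,\rho_0^{1/2}.
\]
Each factor $x_ie_iy_{i-1}$ lies in $\cR^{l_{i-1}}$, and it lies in $\cR^{l_{i-1}+1}$ if $x_i\in\cR$. By maximality, $\Phi$ vanishes as soon as one argument is in $\cR$.

Let $f^i_{pr}\in\cM$ be the matrix units of block $\alpha_i$. Since $\Phi(e_1,\dots,e_k)\ne0$ and $e_i=\sum_uf^i_{uu}$, there are indices $u_i$ with $\Phi_0\equiv\Phi(f^1_{u_1u_1},\dots,f^k_{u_ku_k})\neq0$. For any $x\in\cA$ we have $f^i_{up}\,x\,f^i_{ru}=\pi_{\alpha_i}(x)_{pr}f^i_{uu}$ modulo $\cR$. Therefore
\[
\Phi\big(f^1_{u_1p_1}x_1f^1_{r_1u_1},\dots,f^k_{u_kp_k}x_kf^k_{r_ku_k}\big)=\Phi_0\prod_i\pi_{\alpha_i}(x_i)_{p_ir_i}.
\]
The left side has the form $z_kx_k\cdots x_1z_0\rho_0^{1/2}$, with $z$ depending only on the indices $p_i,r_i$. Summing the squared norms over these indices gives Eq.~(\ref{factor}), with $c=\|\Phi_0\|^2$. \hfill$\square$
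\medskip

Now apply Eq.~(\ref{steer}) successively to $z_0,\dots,z_{k-1}$, use $\|z_kX\|\le\|z_k\|\,\|X\|$, and sum over the finitely many tuples. The lemma gives
\be
\int_{\text{sh}}d\beta_0\cdots d\beta_{k-1}\,\|x_kV_{\beta_{k-1}}\cdots x_1V_{\beta_0}\rho_0^{1/2}\|^2\ge c\prod_i\|\pi_{\alpha_i}(x_i)\|^2 ,
\label{glue}
\ee
with $c$ independent of the $x_i\in\cA$.

Fix $\delta>0$ and $q$ with $G(q)>-\infty$. By Eqs.~(\ref{hull}) and (\ref{main}) there are a chain, fractions $s_i$ and currents $q_i$ with $\sum_is_iq_i=q$ and $\sum_is_iG_{\alpha_i}(q_i)=G(q)$. Passing to a subsequence of the chain, we may assume that all $s_i>0$. For $t>k$ set $t_i=s_i(t-k)$, and fix $\tau_0,\dots,\tau_{k-1}\in[0,1]$.

Consider the records formed by $\beta_0,\omega_1,\beta_1,\dots,\beta_{k-1},\omega_k$ in this order, followed by no jumps during the remaining time $k-\sum_i\tau_i$. Here $\beta_i$ is a short record of duration $\tau_i$, and $\omega_i$ is a record of duration $t_i$ with $|Q(\omega_i)/t_i-q_i|<\delta$. The short records contribute a bounded amount to $Q$. For large $t$, uniformly in the $\tau_i$, all these records thus satisfy $|Q/t-q|<2\delta$.

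At fixed $\tau_i$ the concatenation is one-to-one and $d\omega$ is the product of the measures of the pieces. The final no-jump operator has a uniformly bounded inverse. So $\text{P}_t(|Q/t-q|<2\delta)$ is at least a constant times the integral of $\|V_{\omega_k}V_{\beta_{k-1}}\cdots V_{\omega_1}V_{\beta_0}\rho_0^{1/2}\|^2$ over the pieces. Averaging this inequality over the $\tau_i$ and using Eq.~(\ref{glue}) with $x_i=V_{\omega_i}$, we find
\be
\text{P}_t\big(|Q/t-q|<2\delta\big)\ge c\prod_{i=1}^k\nu^{\alpha_i}_{t_i}\big(|Q/t_i-q_i|<\delta\big).
\ee
By Eq.~(\ref{GE}), the lower exponential rate of the right side is at least $\sum_is_iG_{\alpha_i}(q_i)=G(q)$. This proves the lower bound in (\ref{ldp}).

Finally, $-G$ has compact level sets because each $\mu_\ba$ is finite, and $Z_\lambda(t)\le\e^{c_\lambda t}$ for all $\lambda$. Varadhan's lemma \cite{DZ} then gives $\mu(\lambda)=\sup_q[G(q)-\lambda\cdot q]=\max_\ba\mu_\ba(\lambda)$, which is the second formula in (\ref{main}).

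\subsection{Discrete time}

Here $\sum_mL_m^\dagger L_m=1$, a record is a word of length $t$, and $V_\omega=L_{m_t}\cdots L_{m_1}$. The variable $Q$ is the displacement of a homogeneous open quantum walk with steps $w_m$ \cite{CP,CGM}. Enclosures, sectors and chains are defined as before, without $K$. Now $\mu_\alpha(\lambda)$ is the logarithm of the spectral radius of $X\mapsto\sum_m\e^{-\lambda\cdot w_m}\pi_\alpha(L_m)X\pi_\alpha(L_m)^\dagger$.

There may be a one-dimensional sector on which all the $L_m$ vanish. It has $\mu_\alpha=-\infty$ and is omitted from Eq.~(\ref{hull}). For every other sector the map above is nonzero and irreducible, so \cite{EHK} gives Eqs.~(\ref{PF}) and (\ref{GE}) directly. No aperiodicity is needed.

In the upper bound all cuts are jumps, and the time integrals become sums. A piece assigned to the null sector contributes only if it is empty, so the estimate is unchanged. In the lower bound the short records are the words of length $0\le\tau\le n_0$, which span $\cA$, and we take $t_i=\lfloor s_i(t-kn_0)\rfloor$. The average over the $\tau_i$ is a finite one. The bounded number of outcomes left at the end is summed over freely, using $\sum_mL_m^\dagger L_m=1$, and changes $Q$ by a bounded amount. The lemma is purely algebraic and applies as it stands.

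\section{Steady sectors and hidden symmetries}
\label{appC}

We first prove the fact used in Corollary~2. Let $E$ be elementary of sector $\alpha$, and let $P$ and $P_-$ project orthogonally on $E\ominus E^-$ and $E^-$. Invariance of $E^-$ gives $PKP_-=PL_mP_-=0$. Let $\sigma$ be the positive definite right eigenmatrix of the compressed generator at $\lambda=0$. The trace of its eigenvalue equation reads
\be
\mu_\alpha(0)\Tr\sigma=-\sum_m\|P_-L_mP\sigma^{1/2}\|^2\le0 .
\ee
If $E$ is minimal, then $P_-=0$ and $\mu_\alpha(0)=0$. Conversely, $\mu_\alpha(0)=0$ forces $L_mP=PL_mP$ for all $m$. Then $P_-KP=P_-(K+K^\dagger)P=-\sum_m(PL_mP_-)^\dagger L_mP=0$, so $E\ominus E^-$ is an enclosure. It is not contained in $E^-$, so it equals $E$. Hence $E^-=0$ and $E$ is minimal.

To prove Corollary~3, consider the enclosures $F_i=\cR^iE_0$ and the nonzero layers $F_i/F_{i+1}$, $i=0,\dots,r$. The radical acts as zero on each layer. Since $e_\alpha$ is central in $\cM$, its action on a layer commutes with that of $K$ and the $L_m$. If two different idempotents $e_\alpha$ and $e_\beta$ are nonzero on the same layer, then $S=1-2e_\alpha$ has all the stated properties, with $E=F_i$ and $E'=F_{i+1}$.

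Otherwise a single $e_{\alpha_i}$ acts as the identity on layer $i$, for each $i$. Then $F_i=T_{\alpha_i}F_i+\cR F_i$. Iterating this relation and using $\cR^D=0$ gives $F_i=T_{\alpha_i}F_i$. By induction $T_{\alpha_i}\cdots T_{\alpha_0}E_0\supseteq F_i$, so $\ba=(\alpha_0,\dots,\alpha_r)$ is a chain. It contains every accessible sector, because an idempotent which vanishes on all layers is nilpotent on $E_0$, and hence zero there. Thus $G=G_\ba$ is concave, which proves the corollary.

\section{Sectors of the qubit network}
\label{appD}

The operators $L_1,\dots,L_4$ generate all operators on the two terminals. Hence $\cA$ contains each bulk coefficient in the expansion of $K$ in terminal operators, and in particular $\Delta_\pm$. Conversely, by Eq.~(\ref{ham}), $K$ is a polynomial in $\Delta_\pm$ and the terminal operators. Enclosures are therefore the spaces $\mathbb C^4\otimes Y$ with $Y$ invariant under the collective bulk spin, and sectors are labeled by $j$. For $N=4$, a nonzero $Y$ is the singlet, the triplet or their sum. Adding $L_5$ removes the singlet from this list. It leaves the triplet dynamics unchanged, has zero compression on the singlet, and shifts the compressed $K$ there by $-\gamma/2$. This gives the sector functions $\mu_1$ and $-\gamma$.

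\subsection{Gallavotti-Cohen symmetry}

In the standard basis of sector $j$, $H$ is real and symmetric and the $L_m$ are real. Transposing $\cW^j_\lambda$ with respect to the pairing $\Tr(X^TY)$ thus leaves $KX+XK^\dagger$ unchanged and exchanges $\sigma^+\leftrightarrow\sigma^-$ in the jump terms. The raising and lowering terms then have coefficients $(b_1\e^{\lambda},a_1\e^{-\lambda})$ at qubit 1 and $(b_N,a_N)$ at qubit $N$.

Since $[K,\hat n]=0$, conjugation by $X\mapsto\e^{\kappa\hat n/2}X\e^{\kappa\hat n/2}$ only multiplies the raising terms by $\e^\kappa$ and the lowering terms by $\e^{-\kappa}$. For $\e^\kappa=a_N/b_N$ the coefficients become $(a_1\e^{\lambda-\epsilon},b_1\e^{\epsilon-\lambda})$ and $(a_N,b_N)$, which are those of $\cW^j_{\epsilon-\lambda}$. Hence $\mu_j(\lambda)=\mu_j(\epsilon-\lambda)$.

\subsection{Strict convexity for $j>0$}

An analytic convex function is either strictly convex or affine. If $\mu_j$ were affine, the symmetry above and $\mu_j(0)=0$ would make it vanish identically. Then $\det\cW^j_\lambda=0$ for all real $\lambda$, and so also at $\lambda=\ii\pi$. There would be an $X\neq0$ with
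\be
K^\dagger X+XK+\sum_m\eta_mL_m^\dagger XL_m=0,\qquad \eta_1=\eta_2=-1,\quad\eta_3=\eta_4=1 .
\label{twist}
\ee
This equation and its adjoint give
\[
(\cW^j_0)^\dagger(X^\dagger X)=\sum_m(XL_m-\eta_mL_mX)^\dagger(XL_m-\eta_mL_mX).
\]
The left side has zero average in the positive definite steady state of the sector, so $XL_m=\eta_mL_mX$ for all $m$. It follows that $X=\sigma_1^z\otimes u$, with $u$ acting on the bulk, and Eq.~(\ref{twist}) reduces to $[H,X]=0$. The coefficients of $\sigma_1^\pm$ in this commutator give $u\Delta_\mp=-\Delta_\mp u$, and those of $\sigma_1^z\sigma_N^\pm$ give $u\Delta_\mp=\Delta_\mp u$. Thus $u\Delta_\pm=0$. For $j>0$ the ranges of $\Delta_\pm$ span the spin-$j$ space, so $u=0$, a contradiction.

\begin{thebibliography}{99}
\bibitem{Landi} G.~T. Landi, M.~J. Kewming, M.~T. Mitchison, and P.~P. Potts, PRX Quantum \textbf{5}, 020201 (2024).
\bibitem{Touchette} H. Touchette, Phys. Rep. \textbf{478}, 1 (2009).
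\bibitem{Garrahan} J.~P. Garrahan and I. Lesanovsky, Phys. Rev. Lett. \textbf{104}, 160601 (2010).
\bibitem{JPW} V. Jak\v{s}i\'c, C.-A. Pillet, and M. Westrich, J. Stat. Phys. \textbf{154}, 153 (2014).
\bibitem{CP} R. Carbone and Y. Pautrat, J. Stat. Phys. \textbf{160}, 1125 (2015); arXiv:1408.1113.
\bibitem{vHG} M. van Horssen and M. Gu\c{t}\u{a}, J. Math. Phys. \textbf{56}, 022109 (2015).
\bibitem{Bringuier} H. Bringuier, arXiv:1610.01298.
\bibitem{Prosen} B. Bu\v{c}a and T. Prosen, New J. Phys. \textbf{14}, 073007 (2012).
\bibitem{Zhang} Z. Zhang, J. Tindall, J. Mur-Petit, D. Jaksch, and B. Bu\v{c}a, J. Phys. A \textbf{53}, 215304 (2020).
\bibitem{MH} D. Manzano and P.~I. Hurtado, Phys. Rev. B \textbf{90}, 125138 (2014); arXiv:1310.7370.
\bibitem{MHreview} D. Manzano and P.~I. Hurtado, Adv. Phys. \textbf{67}, 1 (2018).
\bibitem{MMH} D. Manzano, M.~A. Mart\'{\i}nez-Garc\'{\i}a, and P.~I. Hurtado, New J. Phys. \textbf{23}, 073044 (2021).
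\bibitem{freezing} C. S\'anchez Mu\~noz, B. Bu\v{c}a, J. Tindall, A. Gonz\'alez-Tudela, D. Jaksch, and D. Porras, Phys. Rev. A \textbf{100}, 042113 (2019).
\bibitem{Gu} J. Gu, H. Wang, S. Su, and F. Liu, arXiv:2605.06244.
\bibitem{CGM} R. Carbone, F. Girotti, and A. Melchor Hernandez, J. Stat. Phys. \textbf{188}, 8 (2022); arXiv:2107.03935, Sec.~5.
\bibitem{Dinwoodie} I.~H. Dinwoodie, Ann. Probab. \textbf{21}, 216 (1993).
\bibitem{JiangWu} Y. Jiang and L. Wu, Acta Math. Sin. (Engl. Ser.) \textbf{21}, 1377 (2005).
\bibitem{Daures} L. Daures, arXiv:2507.11166 and arXiv:2604.21663.
\bibitem{Angeletti} F. Angeletti, H. Touchette, E. Bertin, and P. Abry, J. Stat. Mech. P02003 (2014); arXiv:1310.6952.
\bibitem{BN} B. Baumgartner and H. Narnhofer, Rev. Math. Phys. \textbf{24}, 1250001 (2012).
\bibitem{Rockafellar} R.~T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970), Theorem 16.5.
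\bibitem{FengKaenmaki} D.-J. Feng and A. K\"aenm\"aki, Discrete Contin. Dyn. Syst. \textbf{30}, 699 (2011).
\bibitem{CR} C.~W. Curtis and I. Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras} (Interscience, 1962), Secs.~26 and 72.
\bibitem{Feng} D.-J. Feng, Israel J. Math. \textbf{170}, 355 (2009).
\bibitem{CJPS} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet, and A. Shirikyan, arXiv:1712.09038.
\bibitem{EHK} D.~E. Evans and R. H{\o}egh-Krohn, J. London Math. Soc. (2) \textbf{17}, 345 (1978).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Theorems 2.3.6 and 4.3.1.
\end{thebibliography}

\end{document}
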